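\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{$\mathrm{C}^*$}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Towers for twisted homeomorphisms]{A short proof of classifiability for homeomorphisms twisted by vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamo, Archey, Forough, Georgescu, Jeong, Strung and Viola proved that an aperiodic homeomorphism of a finite dimensional compact metric space, twisted by a vector bundle, has a Cuntz--Pimsner algebra of finite nuclear dimension. For minimal homeomorphisms they classified these algebras and, in rank one, their orbit-breaking subalgebras. We give a short proof which treats all ranks and all orbit-breaking subalgebras at once. In dimension $d$, a partition of unity approximately cuts the algebra into $3(d+1)$ pieces, each with a commutative full hereditary subalgebra. This gives both finite nuclear dimension and, in the minimal case, simplicity. We also prove their theorem on centrally large subalgebras directly from the definition.
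\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many properties of a \cs-algebra built from a dynamical system can be found by cutting the orbits into long finite pieces. The standard example is the crossed product $C(X)\rtimes_\alpha\Z$ of a compact metric space by a homeomorphism. Pimsner's construction \cite{Pim} allows the unitary generating this algebra to be replaced by the sections of a vector bundle $\V$ over $X$, and so produces an algebra $\mathcal O(\Gamma(\V,\alpha))$. If one keeps only the sections which vanish on a given closed set, one obtains a version of Putnam's orbit-breaking subalgebras \cite{Put}.

These algebras were brought into the classification programme by Adamo, Archey, Forough, Georgescu, Jeong, Strung and Viola \cite{Seven}. For $X$ infinite and finite dimensional, they showed that the nuclear dimension is finite when $\alpha$ is aperiodic. When $\alpha$ is minimal, the algebra is classified by the Elliott invariant; it has stable rank one for a line bundle and is purely infinite for any other bundle \cite[Theorems 5.3, 5.5 and Corollary 5.6]{Seven}. For line bundles they also showed that suitable orbit-breaking subalgebras are centrally large, whatever the dimension of $X$, and classifiable when that dimension is finite \cite[Theorems 6.16--6.18]{Seven}. We give new proofs of all these statements.

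The argument in \cite{Seven} obtains finite nuclear dimension from Szab\'o's theorem on Rokhlin dimension \cite{Sza} and the theorem of Brown, Tikuisis and Zelenberg on correspondences \cite{BTZ}. Simplicity comes from Schweizer's criterion \cite{Sch}. The orbit-breaking subalgebras are then reached through the theory of large subalgebras \cite{Phi,AP} and a permanence theorem for $\mathcal Z$-stability \cite{ABP}. The closest later work is that of Kettner \cite{Ket1,Ket2}, who proved classifiability in the wider setting of minimal partial automorphisms, which includes orbit-breaking. He describes the gauge fixed point algebra as a field of matrix and UHF algebras, and estimates the nuclear dimension by the methods of Hirshberg--Wu \cite{HW} and Geffen \cite{Gef}. For line bundles one can also use results on twisted groupoids and their subhomogeneous subalgebras \cite{CDGHV,BL}, or recursive subhomogeneous decompositions \cite{FJS1,FJS2}.

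None of these results is used here. A space of dimension $d$ is the union of $d+1$ invariant sets of dimension at most zero, and each of these sets is covered by three open towers. The main point is that the towers can be chosen to miss the boundary of the region where orbits are broken. The algebra of such a tower has a commutative full hereditary subalgebra, as one reads off from the defining relations. There is then no need to trivialise the bundle along towers, to analyse the fixed point algebra, or to know the nuclear dimension of subhomogeneous algebras. Besides textbook dimension theory and basic facts about Cuntz--Pimsner algebras, the estimate uses only the nuclear dimension of commutative algebras and its Morita invariance. As in all the earlier work, the general structure and classification theorems for simple nuclear \cs-algebras are quoted at the end.

Several ingredients have earlier sources. Lemma~\ref{marker} is the greedy argument of Krieger's marker lemma (see \cite{DK}). Combining a greedy argument with induction on dimension is the method of Kasprowski and R\"uping \cite{KR}, who attribute the idea to Bartels and Sauer; see also \cite{Bar}. Covers by a bounded number of towers are known from \cite{Sza}. Cutting down by almost invariant functions and applying Arveson's theorem follows \cite{TW,GWY}. In Section~\ref{sec.large}, moving functions along unbroken half-orbits is the idea of \cite[Section 7]{Phi}, adapted to line bundles in \cite{Seven}. Our contribution is the simplification. In particular, although Theorem~\ref{class} has fewer hypotheses than its counterpart in \cite{Seven}, classifiability at this level of generality should be credited to \cite{Ket2}.

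One clause of \cite{Seven} needs correcting. The classification theorems there add that the isomorphism lifting a given map of Elliott invariants is unique up to approximate unitary equivalence. For that a finer invariant is needed. Remark~\ref{unique} gives the correct statement.

\subsection*{Summary of the paper}
Section~\ref{sec.prelim} fixes notation, and Section~\ref{sec.towers} constructs the towers. Section~\ref{sec.alg} contains the approximation on which the rest depends, \textbf{Proposition~\ref{approx}}, and deduces simplicity, \textbf{Corollary~\ref{simple}}. In Section~\ref{sec.dim} we bound the nuclear dimension, \textbf{Theorem~\ref{nuc}}, and obtain the classification and the dichotomy, \textbf{Theorem~\ref{class}} and \textbf{Corollary~\ref{dich}}. Section~\ref{sec.large}, which is independent of Section~\ref{sec.dim}, proves central largeness, \textbf{Theorem~\ref{large}}. Section~\ref{sec.ex} gives a counterexample to the uniqueness clause.

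\section{Preliminaries}\label{sec.prelim}

Throughout, $X$ is an infinite compact metric space, $\alpha\colon X\to X$ is a homeomorphism, and $Y\subset X$ is closed and possibly empty. We fix a Hermitian vector bundle $\V$ over $X$ with rank function $r\geq1$, not necessarily constant. For $U\subset X$ open, $C_0(U)$ denotes the continuous functions on $X$ which vanish off $U$. Recall that if $\alpha$ is minimal, then it is aperiodic and every forward or backward half-orbit is dense.

\subsection{Cuntz--Pimsner algebras}
The correspondence $\E=\Gamma(\V,\alpha)$ is the Hilbert $C(X)$-module of sections of $\V$, with left action $f\xi=\xi(f\circ\alpha)$. Local orthonormal bases and a partition of unity give finitely many $e_i\in\E$ such that $\xi=\sum_i e_i\langle e_i,\xi\rangle$ for all $\xi$. Taking the trace in each fibre shows that $\sum_i\langle e_i,e_i\rangle=r$. So $A:=\mathcal O(\E)$ is generated by $C(X)$ and the bimodule $\E$, and
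\begin{equation}\label{rel}
\xi^*\eta=\langle\xi,\eta\rangle,\qquad f\xi=\xi(f\circ\alpha),\qquad \sum_i e_ie_i^*=1,\qquad \sum_i e_i^*e_i=r.
\end{equation}

Let $\E_Y=C_0(X\setminus Y)\E$, the sections vanishing on $\alpha^{-1}(Y)$. The \emph{orbit-breaking subalgebra} is
\[
A_Y:=\mathrm C^*(C(X),\E_Y)\subset A .
\]
In particular $A_\emptyset=A$. We have $A_Y\cong\mathcal O(\E_Y)$. Indeed, a function acts compactly on $\E_Y$ exactly when it vanishes on $\partial Y$, and it annihilates the kernel of the left action exactly when it vanishes on the interior of $Y$. So Katsura's ideal is $C_0(X\setminus Y)$. The identity $f=\sum_i(f^{1/2}e_i)(f^{1/2}e_i)^*$ for positive $f$ in this ideal shows that the inclusion of $\E_Y$ in $A$ is covariant, and gauge-invariant uniqueness \cite[Theorem 6.4]{Kat} applies.

A \emph{word} of length $j\geq0$ is a product $\xi=\xi_1\cdots\xi_j$ of \emph{letters} $\xi_i\in\E$, the empty word being $1$. A \emph{monomial} is an element $\xi f\eta^*$, where $\xi,\eta$ are words and $f\in C(X)$. Let $\mathcal A_Y$ be the span of the monomials with letters in $C_c(X\setminus Y)\E$. By \eqref{rel}, it is a dense unital $^*$-subalgebra of $A_Y$. For $h\in C(X)_+$ and $j\geq1$, the second relation in \eqref{rel} lets us spread $h$ over the letters of a word:
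\begin{equation}\label{spread}
h\,\xi_1\cdots\xi_j=\bigl(h^{1/j}\xi_1\bigr)\bigl((h\circ\alpha)^{1/j}\xi_2\bigr)\cdots\bigl((h\circ\alpha^{j-1})^{1/j}\xi_j\bigr).
\end{equation}

\subsection{Line bundles}\label{sub.line}
Suppose that $r=1$. Then $\xi\langle\eta,e_i\rangle=e_i\langle\eta,\xi\rangle$ for $\xi,\eta\in\E$. Multiplying by $e_i^*$ and summing gives
\begin{equation}\label{line}
\xi\eta^*=(\eta^*\xi)\circ\alpha^{-1}.
\end{equation}
For two words of length $j$ it follows that
\[
\xi\eta^*=\prod_{i=1}^j(\eta_i^*\xi_i)\circ\alpha^{-i}=(\eta^*\xi)\circ\alpha^{-j}.
\]
Hence every monomial is a function, a word or the adjoint of a word. Averaging over the gauge action gives a conditional expectation $\Phi\colon A\to C(X)$ which kills the non-empty words. Fix an $\alpha$-invariant probability measure $\mu$. By the last display, $\tau(a)=\int\Phi(a)\,d\mu$ is a tracial state on $A$.

\subsection{Covering dimension}
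We need three classical facts about separable metric spaces \cite[1.1.6, 1.2.11, 1.5.3, 1.7.7]{Eng}. Only the empty space has dimension $-1$.
\begin{enumerate}
\item[(D1)] For $d\geq0$, a space has dimension at most $d$ if and only if it has a countable base whose members have boundaries of dimension at most $d-1$.
\item[(D2)] A space which is a countable union of closed subspaces of dimension at most $d$ has dimension at most $d$.
\item[(D3)] Let $Z\subset X$ with $\dim Z\leq0$. If $C\subset W\subset X$ with $C$ closed and $W$ open, there is an open $O\subset X$ with $C\subset O\subset W$ and $\partial O\cap Z=\emptyset$.
\end{enumerate}

\section{Towers for aperiodic homeomorphisms}\label{sec.towers}

A set $Z\subset X$, not necessarily closed, is \emph{invariant} if $\alpha(Z)=Z$. A set $U$ is \emph{$N$-separated} if $U,\alpha(U),\dots,\alpha^{N-1}(U)$ are pairwise disjoint. If $U$ is also open, the union of these sets is a \emph{tower} of height $N$, with \emph{base} $U$ and $i$-th \emph{level} $\alpha^i(U)$.

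The first lemma is the classical decomposition theorem, with its usual proof made invariant.

\begin{lemma}\label{decomp}
An invariant set $Z\subset X$ with $\dim Z\leq d$ is the union of $d+1$ invariant sets of dimension at most zero.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Take a base $(W_k)$ of $Z$ as in (D1), and put $Z'=\bigcup_k\bigcup_{n\in\Z}\alpha^n(\partial_ZW_k)$. This set is invariant, and $\dim Z'\leq d-1$ by (D2). The invariant set $Z\setminus Z'$ has the clopen base $(W_k\setminus Z')$, so it has dimension at most zero.
\end{proof}

\begin{lemma}\label{marker}
Let $\alpha$ be aperiodic, let $Z\subset X$ be invariant with $\dim Z\leq0$, and let $N\geq1$. There is an $N$-separated open set $U\subset X$ with $Z\subset\bigcup_{|n|<N}\alpha^n(U)$.
\end{lemma}

\begin{proof}
The subsets of $X$ whose boundary misses $Z$ form an $\alpha$-invariant Boolean algebra $\mathcal R$. By aperiodicity, (D3) and compactness, $X$ is covered by $N$-separated sets $W_1,\dots,W_k\in\mathcal R$. Put $M_0=\emptyset$ and
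\[
M_i=M_{i-1}\cup\Bigl(W_i\setminus\bigcup_{|n|<N}\alpha^n(M_{i-1})\Bigr).
\]
By induction, $M_i$ lies in $\mathcal R$, it is $N$-separated, and the sets $\alpha^n(M_i)$, $|n|<N$, cover $W_1\cup\dots\cup W_i$. Let $U$ be the interior of $M_k$. Since $U\cap Z=M_k\cap Z$ and $Z$ is invariant, $U$ is as required.
\end{proof}

\begin{proposition}\label{towers}
Let $\alpha$ be aperiodic, let $C\subset X\setminus Y$ be compact, and let $K\geq1$. There are towers $T_s$ of height $6K$, open sets $O_s$ and functions $h_s\in C(X)_+$, for $1\leq s\leq m$, such that
\begin{enumerate}
\item $C\subset O_s\subset X\setminus Y$ and $T_s\cap\partial O_s=\emptyset$;
\item $h_s$ vanishes off $T_s$ and on its levels $0,\dots,K-1$;
\item $\sum_sh_s^2=1$ and $\sum_s|h_s^2\circ\alpha-h_s^2|\leq2/K$.
\end{enumerate}
If $\dim X=d<\infty$, we can take $m=3(d+1)$.
\end{proposition}

\begin{proof}
Call the union of the levels $K,\dots,5K-1$ the \emph{middle} of a tower of height $6K$. Let $Z$ be invariant with $\dim Z\leq0$, and take $U$ from Lemma~\ref{marker} with $N=6K$. The middles of the three towers with bases
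\[
\alpha^{-7K}(U),\qquad\alpha^{-3K}(U),\qquad\alpha^{K}(U)
\]
together contain $\alpha^n(U)$ for $-6K\leq n<6K$, so they cover $Z$. By (D3), choose an open $O$ with $C\subset O\subset X\setminus Y$ and $\partial O\cap Z=\emptyset$. Remove from each base the closed set $\bigcup_{0\leq i<6K}\alpha^{-i}(\partial O)$. The three towers now miss $\partial O$. As $Z$ is invariant, they have lost no point of $Z$.

If $\dim X=d$, do this for each of the $d+1$ sets given by Lemma~\ref{decomp}. If $\dim X=\infty$, do it for every orbit, which has dimension zero by (D2), and use compactness. In both cases we obtain $T_s$ and $O_s$, $1\leq s\leq m$, satisfying (1) and such that the middles cover $X$. Let $(p_s)$ be a partition of unity subordinate to the middles, and put
\[
h_s=\Bigl(\frac1K\sum_{n=0}^{K-1}p_s\circ\alpha^{-n}\Bigr)^{1/2}.
\]
Then (2) holds and $\sum_sh_s^2=1$. The estimate in (3) follows from the identity $h_s^2\circ\alpha-h_s^2=(p_s\circ\alpha-p_s\circ\alpha^{1-K})/K$.
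\end{proof}

\section{Subalgebras associated to towers}\label{sec.alg}

In this section $X$ may have any dimension. Think of $\xi(x)$ as an arrow from $x$ to $\alpha(x)$. The next lemma keeps the arrows which stay in a tower and end in $O$. The set $S$ consists of the points of the tower at which no such arrow ends.

\begin{lemma}\label{corner}
Let $T$ be a tower with base $U$, and let $O\subset X\setminus Y$ be open with $T\cap\partial O=\emptyset$. Put
\[
R=O\cap(T\setminus U),\qquad S=T\setminus R,\qquad B=\mathrm C^*\bigl(C_0(T),\,C_0(R)\E\bigr)\subset A_Y .
\]
Then $S$ is open, and $C_0(S)$ is a full hereditary subalgebra of $B$.
\end{lemma}

\begin{proof}
The set $T\setminus U$ is a union of levels, so $R$ is open. Since $T$ misses $\partial O$, the set $S=U\cup(T\setminus\overline O)$ is open too. Write $G=C_0(R)\E$. Since $\alpha^{-1}(R)\subset T$, the relations \eqref{rel} show that $B$ is the closed span of the monomials $\xi f\eta^*$ with $f\in C_0(T)$ and letters in $G$. As $C_0(S)G=0$, we get $C_0(S)BC_0(S)\subset C_0(S)$. Thus $C_0(S)$ is hereditary.

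Let $I$ be the ideal of $B$ generated by $C_0(S)$. We show by induction that $C_0(\alpha^n(U))\subset I$ for every level. The base lies in $S$. A higher level is the disjoint union of its open subsets $S\cap\alpha^n(U)$ and $R\cap\alpha^n(U)$. If $f\in C_0(R\cap\alpha^n(U))_+$, then $f\circ\alpha\in C_0(\alpha^{n-1}(U))\subset I$ and $fe_i\in G$, so
\[
f^3=\sum_i(fe_i)(f\circ\alpha)(fe_i)^*\in I .
\]
This completes the induction. Hence $C_0(T)\subset I$, and so $I=B$.
\end{proof}

\begin{proposition}\label{approx}
Let $\alpha$ be aperiodic, let $F\subset\mathcal A_Y$ be finite, and let $\epsilon>0$. There are \cs-subalgebras $B_s\subset A_Y$, open sets $S_s\subset X$ and positive contractions $h_s\in C(X)$, for $1\leq s\leq m$, such that $C_0(S_s)$ is a full hereditary subalgebra of $B_s$ and
\[
h_sah_s\in B_s,\qquad\Bigl\|a-\sum_sh_sah_s\Bigr\|<\epsilon\qquad(a\in F).
\]
If $\dim X=d<\infty$, we can take $m=3(d+1)$.
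\end{proposition}

\begin{proof}
We may assume that $F$ consists of monomials. Let $L$ bound the lengths of their words. Choose a compact $C\subset X\setminus Y$ such that each of their letters has the form $g\zeta$, with $\zeta\in\E$ and $\supp g\subset C$. Apply Proposition~\ref{towers} with some $K\geq L$, write $U_s$ for the base of $T_s$, and let $R_s,S_s,B_s$ be given by Lemma~\ref{corner}.

Let $a=\xi f\eta^*\in F$, where $\xi$ and $\eta$ have lengths $j$ and $k$. For $0\leq i<K$ we have $h_s\circ\alpha^i\in C_0(T_s\setminus U_s)$. Since $C\subset O_s$, formula \eqref{spread} writes $h_s\xi$ as a word with letters in $C_0(R_s)\E$ if $j\geq1$. If $j=0$, then $h_s\xi=h_s\in C_0(T_s)$. So $h_s\xi\in B_s$, and likewise $h_s\eta\in B_s$. As $B_s$ is a $C(X)$-bimodule, $h_sah_s=(h_s\xi)f(h_s\eta)^*\in B_s$.

Next, $a-\sum_sh_sah_s=\xi fw\eta^*$, where $w=1-\sum_s(h_s\circ\alpha^j)(h_s\circ\alpha^k)$. By Proposition~\ref{towers}(3),
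\[
0\leq w=\frac12\sum_s(h_s\circ\alpha^j-h_s\circ\alpha^k)^2\leq\frac12\sum_s|h_s^2\circ\alpha^j-h_s^2\circ\alpha^k|\leq\frac LK .
\]
It remains to take $K$ large.
\end{proof}

\begin{lemma}\label{dominate}
Let $\alpha$ be aperiodic. For every non-zero $y\in(A_Y)_+$ there are $v\in A_Y$ and a non-zero $f\in C(X)_+$ with $f\leq v^*yv$.
\end{lemma}

\begin{proof}
Assume that $\|y\|=1$. Choose a self-adjoint $a\in\mathcal A_Y$ within $\frac14$ of $y-\frac14$, so that $y-\frac12\leq a\leq y$. Apply Proposition~\ref{approx} with $F=\{a\}$ and $\epsilon=\frac12$. The spectrum of $a$ meets $[\frac12,\infty)$, so we cannot have $\sum_sh_sah_s\leq0$. Hence, for some $s$, the positive part $b\in B_s$ of $h_sah_s$ is non-zero. By fullness there is $z\in B_sC_0(S_s)$ with $bz\neq0$. Then $f=z^*b^3z$ is a non-zero positive element of the hereditary subalgebra $C_0(S_s)$, and
\[
f=z^*b(h_sah_s)bz\leq(h_sbz)^*y(h_sbz).\qedhere
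\]
\end{proof}

\begin{corollary}\label{simple}
Let $\alpha$ be minimal, and let $Y$ meet each orbit at most once. Then $A$ and $A_Y$ are simple. If $\V$ is a line bundle, they are stably finite.
\end{corollary}

\begin{proof}
As $Y$ may be empty, it is enough to treat $A_Y$. Let $I$ be a non-zero ideal. By Lemma~\ref{dominate}, $I\cap C(X)=C_0(U)$ for a non-empty open set $U$. For $f\in C_0(U)_+$ and $g\in C_0(X\setminus Y)_+$, the ideal $I$ contains
\[
\sum_i(ge_i)f(ge_i)^*=g^2\,(f\circ\alpha^{-1})\quad\text{and}\quad\sum_i(ge_i)^*f(ge_i)=r\,\bigl((g^2f)\circ\alpha\bigr).
\]
So for $x\notin Y$ we have $x\in U$ if and only if $\alpha^{-1}(x)\in U$. Now let $x\in X$ be arbitrary. One of the half-orbits $\{\alpha^n(x):n\geq1\}$ and $\{\alpha^n(x):n\leq0\}$ misses $Y$, and by minimality it meets $U$. Following it back to $x$ shows that $x\in U$. Thus $1\in I$.

For a line bundle, the tracial state of Section~\ref{sub.line} is faithful by simplicity, and this gives stable finiteness.
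\end{proof}

\section{Nuclear dimension and classification}\label{sec.dim}

Recall from \cite{WZ} that $\dn D\leq n$ if the identity map of $D$ can be approximated on finite sets by compositions $\varphi\circ\psi$ of completely positive maps through finite dimensional algebras $F^{(0)}\oplus\dots\oplus F^{(n)}$, where $\psi$ is contractive and each $\varphi|_{F^{(i)}}$ is contractive and of order zero. We use two basic properties \cite[Propositions 2.4, 2.5 and Corollary 2.8]{WZ}: $\dn C_0(S)\leq\dim X$ for $S\subset X$ open, and a separable \cs-algebra has the same nuclear dimension as each of its full hereditary subalgebras.

\begin{theorem}\label{nuc}
Let $\dim X=d<\infty$, let $\alpha$ be aperiodic, let $\V$ be a vector bundle over $X$, and let $Y\subset X$ be any closed set. Then $\mathcal O(\E)$ and $\mathcal O(\E_Y)$ have nuclear dimension at most $3(d+1)^2-1$.
\end{theorem}

\begin{proof}
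Let $F\subset\mathcal A_Y$ be finite and $\epsilon>0$, and apply Proposition~\ref{approx} with $m=3(d+1)$. We have $\dn B_s=\dn C_0(S_s)\leq d$. So there are maps $\psi_s\colon B_s\to F_s$ and $\varphi_s\colon F_s\to B_s$ as above, with $d+1$ summands, whose composition is within $\epsilon/m$ of the identity on $h_sFh_s$. By Arveson's theorem, $\psi_s$ extends to a completely positive contraction on $A_Y$. Define
\[
\psi(a)=\bigl(\psi_s(h_sah_s)\bigr)_s\in\bigoplus_sF_s,\qquad\varphi\bigl((b_s)_s\bigr)=\sum_s\varphi_s(b_s).
\]
Then $\psi$ is a completely positive contraction, $\varphi$ is contractive and of order zero on each of $m(d+1)$ summands, and $\|\varphi(\psi(a))-a\|<2\epsilon$ for $a\in F$.
\end{proof}

The convention $r\geq1$ costs nothing in this theorem. If a bundle is zero over a clopen set $X_0$, replace it there by a trivial line bundle. The original correspondence is then $\E_Y$ for $Y=\alpha(X_0)$.

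We now quote the general theory of simple nuclear \cs-algebras. The Elliott invariant $\Ell$ consists of ordered $K$-theory, the class of the unit, the tracial states and their pairing with $K_0$.

\begin{theorem}\label{general}
Let $D$ and $D'$ be simple, separable, unital, infinite dimensional \cs-algebras of finite nuclear dimension.
\begin{enumerate}
\item $D$ is $\mathcal Z$-stable \cite[Corollary 7.3]{Win}, and $\dn D\leq1$ \cite[Theorem B]{CETWW}.
\item If $D$ is finite, it has stable rank one \cite[Theorem 6.7]{Ror}. If $D$ has no tracial state, it is purely infinite \cite[Theorem 5.4]{WZ}.
\item If $D$ and $D'$ satisfy the UCT, every isomorphism $\Ell(D)\to\Ell(D')$ is induced by a $^*$-isomorphism $D\to D'$ \cite{PhiKP,GLN,EGLN,TWW}; see also \cite{CGSTW}.
\end{enumerate}
\end{theorem}

Let $\mathcal D$ be the class of algebras $\mathcal O(\E_Y)$ for which $X$ is infinite and finite dimensional, $\alpha$ is minimal, and $Y$ is a closed, possibly empty, set meeting each orbit at most once. It contains both classes $\mathcal C$ and $\mathcal C_{\mathrm{ob}}$ of \cite{Seven}.

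\begin{theorem}\label{class}
Every algebra in $\mathcal D$ is simple and $\mathcal Z$-stable, satisfies the UCT, and has nuclear dimension at most one. For $D,D'\in\mathcal D$, every isomorphism $\Ell(D)\to\Ell(D')$ is induced by a $^*$-isomorphism $D\to D'$.
\end{theorem}

\begin{proof}
The algebra $A_Y$ is separable and unital, and it is infinite dimensional because it contains $C(X)$. It is simple by Corollary~\ref{simple} and has finite nuclear dimension by Theorem~\ref{nuc}. The Cuntz--Pimsner algebra of a separable correspondence over a separable commutative algebra satisfies the UCT \cite[Proposition 8.8]{Kat}. Now apply Theorem~\ref{general}.
\end{proof}

\begin{corollary}\label{dich}
Let $\mathcal O(\E_Y)\in\mathcal D$. If $\V$ is a line bundle, then $\mathcal O(\E)$ and $\mathcal O(\E_Y)$ have stable rank one. If $\V$ is not a line bundle, then $\mathcal O(\E)$ is purely infinite.
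\end{corollary}

\begin{proof}
In the first case both algebras are finite by Corollary~\ref{simple}. In the second, $r-1$ is positive and non-zero, and by \eqref{rel} every tracial state of $A$ vanishes on it. As $A$ is simple, it has no tracial state. Theorem~\ref{general}(2) gives both conclusions.
\end{proof}

\begin{remark}\label{unique}
By Theorem~\ref{class}, the algebras in $\mathcal D$ satisfy the hypotheses of \cite[Theorem B]{CGSTW}. So two isomorphisms between them are approximately unitarily equivalent if and only if they agree on the total invariant $\underline KT_u$, which also records $K$-theory with coefficients and Hausdorffised algebraic $K_1$. Agreement on $\Ell$ is not enough; see Section~\ref{sec.ex}.
\end{remark}

\section{Orbit-breaking subalgebras are centrally large}\label{sec.large}

We write $\precsim_B$ and $\sim_B$ for Cuntz subequivalence and equivalence in matrices over $B$. We use the elementary rules of \cite[Section 2]{KirRor}: subequivalence is transitive and respects direct sums; $a\leq v^*bv$ implies $a\precsim b$; $v^*v\sim vv^*$; and $a+b\precsim a\oplus b$, with equivalence when $ab=0$.

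\begin{definition}[\cite{Phi,AP}]\label{def}
A unital subalgebra $B$ of a simple, unital, infinite dimensional \cs-algebra $A$ is \emph{centrally large} if the following holds. Given $a_1,\dots,a_m\in A$, $\epsilon>0$, $x\in A_+$ of norm one and non-zero $y\in B_+$, there exist $c_1,\dots,c_m\in A$ and $g\in B$ such that, for all $j$,
\begin{enumerate}
\item $0\leq g\leq1$;
\item $\|c_j-a_j\|<\epsilon$;
\item $(1-g)c_j\in B$;
\item $g\precsim_By$ and $g\precsim_Ax$;
\item $\|(1-g)x(1-g)\|>1-\epsilon$;
\item $\|ga_j-a_jg\|<\epsilon$.
\end{enumerate}
\end{definition}

The hypotheses of the next theorem are equivalent to those of \cite[Theorem 6.16]{Seven}.

\begin{theorem}\label{large}
Let $X$ be an infinite compact metric space of any dimension, let $\alpha$ be minimal, and let $\V$ be a line bundle. Let $Y$ be a non-empty closed set meeting each orbit at most once, and suppose that $\V$ is trivial over some neighbourhood of $\alpha^n(Y)$ for each $n\in\Z$. Then $\mathcal O(\E_Y)$ is centrally large in $\mathcal O(\E)$.
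\end{theorem}

\begin{proof}
The algebra $A$ is simple by Corollary~\ref{simple}. Let $a_j,\epsilon,x,y$ be as in Definition~\ref{def}, with $B=A_Y$. For $q\in C(X)$ write $q_n=q\circ\alpha^{-n}$.

\emph{Choice of $c_j$ and $g$.} By Section~\ref{sub.line}, there are $L\geq1$ and $c_j$ with $\|c_j-a_j\|<\epsilon/3$ such that each $c_j$ is a sum of functions, words of length at most $L$, and adjoints of such words. For a word $\xi$ of length $k$ and $g\in C(X)$ we have $g\xi-\xi g=\xi(g\circ\alpha^k-g)$. So there is $\delta>0$ such that $\|g\circ\alpha-g\|\leq\delta$ implies $\|gc_j-c_jg\|<\epsilon/3$ for all $j$. Choose $M>L$ and $t\colon\Z\to[0,1]$ with $t(n)=1$ for $|n|\leq L$, $t(n)=0$ for $|n|\geq M$, and $|t(n+1)-t(n)|\leq\delta$ for all $n$.

By Lemma~\ref{dominate}, applied to $A_Y$ and to $A$, there are non-zero $f,f'\in C(X)_+$ with $f\precsim_{A_Y}y$ and $f'\precsim_Ax$. By minimality and compactness, there is $P\geq1$ such that neither $f$ nor $f'$ vanishes at $P$ consecutive points of an orbit. Choose an open $W\supset Y$ such that the sets $\alpha^k(W)$, $|k|\leq MP$, are pairwise disjoint and $\V$ is trivial over each of them. For all large $l$, the function $p=\max\{0,1-l\operatorname{dist}(\cdot,Y)\}$ has support in $W$. Put
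\[
g=\sum_{|n|<M}t(n)\,p_n .
\]

\emph{Conditions (1), (2) and (6).} The functions $p_n$, $|n|\leq M$, have disjoint supports. So $0\leq g\leq1$, and $g\circ\alpha-g=\sum_n(t(n+1)-t(n))p_n$ has norm at most $\delta$. The three conditions follow from the choice of $c_j$ and $\delta$.

\emph{Condition (3).} Let $h=1-g$. Then $h\circ\alpha^n$ vanishes on $Y$ for $|n|\leq L$. If $\xi$ is a word of length $k\leq L$, then \eqref{spread} shows that $h\xi$ and $\xi h=(h\circ\alpha^{-k})\xi$ lie in $A_Y$. So does $h\xi^*=(\xi h)^*$, and hence $hc_j\in A_Y$.

\emph{Condition (4).} All comparisons are in $A_Y$. Let $q\in C(X)_+$ have support in $W$, and let $-MP<k\leq MP$. Multiplying a section of unit length over $\alpha^{k-1}(W)$ by $q_{k-1}^{1/2}$ gives $\xi\in\E$ with $\xi^*\xi=q_{k-1}$. By \eqref{line}, $\xi\xi^*=q_k$. If $k\neq0$, then $\xi$ vanishes on $\alpha^{-1}(Y)$, so $\xi\in\E_Y$. We thus have two chains
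\[
q_{-MP}\sim\dots\sim q_{-1}\qquad\text{and}\qquad q_0\sim\dots\sim q_{MP}.
\]
For $|n|<M$ let $I_n=\{nP,\dots,nP+P-1\}$. These intervals are pairwise disjoint, and every index in $I_n$ belongs to the same chain as $n$. The function $\sum_{k\in I_n}f\circ\alpha^k$ is strictly positive. Using the chains for $q=p\,(f\circ\alpha^k)$, we obtain
\[
p_n\precsim\bigoplus_{k\in I_n}\bigl(p\,(f\circ\alpha^k)\bigr)_n\sim\bigoplus_{k\in I_n}\bigl(p\,(f\circ\alpha^k)\bigr)_k=\bigoplus_{k\in I_n}p_kf .
\]
Since the $p_k$, $|k|\leq MP$, are orthogonal positive contractions,
\[
g\precsim\bigoplus_{|n|<M}p_n\precsim\bigoplus_{|k|\leq MP}p_kf\sim\sum_{|k|\leq MP}p_kf\leq f .
\]
In the same way $g\precsim f'$, and (4) follows.

\emph{Condition (5).} Let $l\to\infty$. The translates of $Y$ are disjoint, so $\mu(Y)=0$, and $\tau(g^2)\to0$ by dominated convergence. Since $\tau(a^*g^2a)\leq\|a\|^2\tau(g^2)$ for $a\in A$, we have $g\to0$ strongly in the GNS representation of $\tau$. Hence $(1-g)x(1-g)\to x$ strongly. This representation is faithful because $A$ is simple, and the norm is strongly lower semicontinuous. So (5) holds for large $l$.
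\end{proof}

\section{An example}\label{sec.ex}

It is well known that $\Ell$ does not in general determine morphisms up to approximate unitary equivalence; see \cite[Section 1.1]{CGSTW}. We check that this already happens for the algebras of \cite{Seven}.

Let $\alpha$ be a minimal, uniquely ergodic diffeomorphism of $S^3$ \cite{FH}, and let $\V$ be the trivial line bundle. Then $A=C(S^3)\rtimes_\alpha\Z$, with canonical unitary $u$ and a unique tracial state $\tau$. Since $S^3$ is connected and $H^1(S^3;\Z)=0$, we have $\tau_*(K_0(A))=\Z$ \cite{Exe}. The gauge automorphism which sends $u$ to $-u$ is homotopic to the identity and preserves $\tau$, so it induces the identity on $\Ell(A)$.

If this automorphism were approximately inner, there would be unitaries $w_n$ with $w_nuw_n^*u^*\to-1$. The de la Harpe--Skandalis determinant \cite{HS} associated to $\tau$ is a continuous homomorphism from the identity component of $U_\infty(A)$ to $\mathbb R/\Z$. It vanishes on commutators of unitaries and takes the value $\frac12$ at $-1_A$. So no such $w_n$ exist, and the identity of $\Ell(A)$ has two lifts which are not approximately unitarily equivalent.

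\end{document}
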